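\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The cubic NLS in 4D without induction on energy]{Scattering for the defocusing cubic NLS in four dimensions without induction on energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ryckman and Visan \cite{RV} that finite-energy solutions of the defocusing cubic NLS on $\R^4$ are global and scatter. The proof starts from the local theory. It needs no induction on energy, no profile decomposition, no long-time Strichartz estimate, and no frequency localization of the interaction Morawetz inequality.
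\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Cauchy problem
\begin{equation}\label{nls}
iu_t+\Delta u=F(u):=|u|^2u,\qquad u(0)=u_0\in\dot H^1_x(\R^4),
\end{equation}
for a complex-valued function $u(t,x)$. The flow conserves the energy
$$
E(u)=\int_{\R^4}\tfrac12|\nabla u|^2+\tfrac14|u|^4\,dx.
$$
The problem is energy-critical: both the equation and $E$ are unchanged by the transformations
\begin{equation}\label{sym}
u(t,x)\mapsto N^{-1}u\bigl(t_0+N^{-2}t,\ x_0+N^{-1}x\bigr).
\end{equation}
The $\dot H^1_x$ and $L^6_{t,x}$ norms are unchanged as well.

\begin{definition}[Solution]
By a (strong) \emph{solution} on an interval $I$ we mean a function that belongs to $C^0_t\dot H^1_x\cap L^6_{t,x}$ on each compact subinterval of $I$ and satisfies
\begin{equation}\label{duhamel}
u(t)=e^{i(t-s)\Delta}u(s)-i\int_s^te^{i(t-r)\Delta}F(u(r))\,dr\qquad\text{for all }s,t\in I.
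\end{equation}
It is \emph{global} when $I=\R$.
\end{definition}

We will reprove the following result.

\begin{theorem}[Global well-posedness and scattering]\label{T:main}
For every $u_0\in\dot H^1_x(\R^4)$, the problem \eqref{nls} has exactly one global strong solution $u$, and
\begin{equation}\label{bound}
\int_\R\int_{\R^4}|u(t,x)|^6\,dx\,dt\le C\bigl(\|u_0\|_{\dot H^1_x}\bigr).
\end{equation}
There are $u_\pm\in\dot H^1_x$ for which
\begin{equation}\label{scatter}
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}u_\pm\|_{\dot H^1_x}=0.
\end{equation}
Conversely, each $u_+\in\dot H^1_x$, and likewise each $u_-\in\dot H^1_x$, arises in this way from exactly one global solution.
\end{theorem}

For radial data, the result goes back to Bourgain \cite{Bourgain}, who introduced induction on energy to obtain it. Tao \cite{Tao} later treated radial data in all dimensions $d\ge3$ without that induction. The first result for general data was the three-dimensional theorem of Colliander, Keel, Staffilani, Takaoka, and Tao \cite{CKSTT}. Ryckman and Visan \cite{RV} adapted their method to prove Theorem~\ref{T:main}, and Visan \cite{Visan:high} settled dimensions $d\ge5$.

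Visan \cite{Visan} then found a shorter proof of Theorem~\ref{T:main}. It takes as given the existence of an almost periodic minimal counterexample \cite{KM,KV}, which rests on the profile decomposition and the stability theory. It goes on to prove a long-time Strichartz estimate in the manner of Dodson \cite{Dodson:mass}, using endpoint and bilinear Strichartz estimates and paraproducts. Finally, it excludes two scenarios, the second by a frequency-localized interaction Morawetz inequality. Minimal counterexamples and long-time Strichartz estimates also underlie the later work on the defocusing problem in three dimensions \cite{KV:3d} and on the focusing problem in four \cite{Dodson:4d} and three \cite{SZ} dimensions.

Our purpose is to show that Theorem~\ref{T:main} needs none of these tools. Besides textbook analysis, we quote only the local theory and a refined Sobolev inequality (Lemmas~\ref{L:local} and~\ref{L:sobolev}). There is one scenario to exclude, and the Morawetz identity is applied to the solution itself. As in \cite{Visan}, the proof is by contradiction and gives no explicit function $C$ in \eqref{bound}.

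\subsection{Outline of the proof}

In place of a minimal counterexample, we use a weak limit of solutions. Given $A>0$, let
$$
\cB=\cB_A:=\{f\in\dot H^1_x(\R^4):\|\nabla f\|_{L^2_x}\le A\}.
$$
We always give $\cB$ the weak topology, in which it is a compact metric space.

\begin{definition}[Limit solutions]
A \emph{limit solution} is a map $u:(-\infty,0]\to\cB$ that is the limit, locally uniformly in time, of strong solutions $u_n:[-T_n,0]\to\cB$ with $T_n\to\infty$. We call it \emph{radiation-free} if there is a constant $K$ such that
\begin{equation}\label{free}
\|e^{i\tau\Delta}u(s)\|_{L^\infty_x}\le K\tau^{-1/2}\qquad\text{for all }s\le0\text{ and }\tau>0.
\end{equation}
\end{definition}

We will not need to know that a limit solution is a strong solution, or that it is determined by its data. The first step, carried out in Section~\ref{S:reduction}, is the following.

\begin{theorem}[Reduction to radiation-free solutions]\label{T:reduction}
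If Theorem~\ref{T:main} is false, then there is an $A>0$ with the following property. For every $\eps>0$, some nonzero radiation-free limit solution $u:(-\infty,0]\to\cB_A$ satisfies
\begin{equation}\label{small}
\sup_{t\le0}\bigl\|\min(|u(t)|,1)\bigr\|_{L^4_x}\le\eps.
\end{equation}
\end{theorem}

To prove this, we zoom in on a point where the solution concentrates but the free evolution of its data does not. We then zoom out to the widest nearby concentration. Concentration and local conservation of mass are used as in \cite{Bourgain,Tao}, and the idea of avoiding the intervals on which the free evolution is large comes from \cite{Tao}. The second step is a version of the usual normalization of the frequency scale; compare \cite{KV}.

In Section~\ref{S:decay} we show that $u\in L^\infty_tL^{5/2}_x$ if $\eps$ is small. The key observation is that, because the potential $|u|^2$ is real,
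$$
\|u(s+T)-e^{iT\Delta}u(s)\|_{L^2_x}\lesssim\int_0^T\|e^{i\tau\Delta}u(s)\|_{L^\infty_x}\,d\tau.
$$
Thus decay in time of the free waves gives decay in space of $u$. The dispersive estimate gives the reverse implication, and we iterate the two. Extra decay was first derived from small low frequencies and the absence of radiation by Killip and Visan \cite{KV}. The inequality above takes over the role that the double Duhamel trick plays in \cite{KV,Dodson:4d}. An $L^2$ estimate for the difference between a solution and its linear part is also a familiar device for the Navier--Stokes equations; see, for instance, \cite{SS}.

In Section~\ref{S:rigidity} we show that a radiation-free limit solution in $L^\infty_tL^{5/2}_x$ vanishes. This much decay lets us cut off the interaction Morawetz inequality of \cite{CKSTT:interaction} in space alone. Here the closest precedent is Dodson \cite{Dodson:4d}, who combines decay with a spatially truncated interaction inequality in the focusing case. The resulting bound makes the right-hand side above tend to zero, uniformly in $T$, along a sequence $s\to-\infty$. This forces $u=0$.

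\section{Notation and useful lemmas}\label{S:notation}

We write $X\lesssim Y$ for $X\le CY$, where $C$ may depend on the radius $A$ of $\cB$. A subscript, as in $\lesssim_u$, marks any further dependence. We abbreviate $\|\cdot\|_{L^p_x(\R^4)}$ to $\|\cdot\|_p$, and we set $\langle x\rangle:=(1+|x|^2)^{1/2}$ and $b_+:=\max(b,0)$.

Fix a smooth radial function $\varphi:\R^4\to[0,1]$ that is $1$ for $|x|\le1$ and $0$ for $|x|\ge2$. For $N\in2^\Z$, let $P_{\le N}$ be the Fourier multiplier with symbol $\varphi(\xi/N)$, and put $P_{>N}:=1-P_{\le N}$ and $P_N:=P_{\le N}-P_{\le N/2}$. We use Bernstein's inequalities and the embeddings $\dot H^1_x\subset L^4_x$ and $L^{4/3}_x\subset\dot H^{-1}_x$ freely. The linear flow satisfies the dispersive and Strichartz estimates
\begin{equation}\label{linear}
\|e^{it\Delta}f\|_\infty\lesssim t^{-2}\|f\|_1,\qquad\|e^{it\Delta}f\|_{L^6_{t,x}(\R\times\R^4)}\lesssim\|\nabla f\|_2.
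\end{equation}

The next lemma collects the standard consequences of Strichartz estimates and the contraction mapping principle; see \cite{CW} and \cite[Section~3]{Clay}.

\begin{lemma}[Local theory]\label{L:local}
The following statements and their time reversals hold.
\begin{enumerate}
\item Each $u_0\in\dot H^1_x$ generates a unique maximal solution $u$. Its interval of existence $I$ is open, and its energy is constant.
\item If $u\in L^6_{t,x}([0,\sup I)\times\R^4)$, then $\sup I=\infty$ and \eqref{scatter} holds for some $u_+\in\dot H^1_x$.
\item For each $u_+\in\dot H^1_x$, there is a solution in some $L^6_{t,x}([T,\infty)\times\R^4)$ that obeys \eqref{scatter} as $t\to+\infty$. Any two such solutions agree for large $t$.
\item If $u:J\to\cB$ is a solution with $\|u\|_{L^6_{t,x}(J\times\R^4)}\le1$, then
$$
\|u\|_{L^3_tL^{12}_x(J\times\R^4)}\lesssim\|\nabla u\|_{L^3_{t,x}(J\times\R^4)}\lesssim1.
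$$
\end{enumerate}
\end{lemma}

\begin{lemma}[Refined Sobolev inequality, \cite{GMO}]\label{L:sobolev}
For $f\in\dot H^1_x(\R^4)$,
$$
\|f\|_4^2\lesssim\|\nabla f\|_2\sup_{N\in2^\Z}N^{-1}\|P_Nf\|_\infty.
$$
\end{lemma}

By Rellich's theorem, convergence in $\cB$ is equivalent to convergence in distributions, and also to convergence in $L^p_{\rm loc}$ for any $1\le p<4$.

\begin{lemma}[Compactness]\label{L:compact}
Let $u_n$ be a sequence either of solutions $[-T_n,0]\to\cB$ with $T_n\to\infty$, or of limit solutions. Then a subsequence converges locally uniformly in time to a limit solution. Every limit solution obeys \eqref{duhamel}, with the integral taken in $\dot H^{-1}_x$.
\end{lemma}

\begin{proof}
A solution with values in $\cB$ has $\|u_t\|_{\dot H^{-1}_x}\lesssim1$, and so $\|u(t)-u(s)\|_{\dot H^{-1}_x}\lesssim|t-s|$. Limit solutions inherit the latter bound. Hence the Arzel\`a--Ascoli theorem applies in both cases. A limit of limit solutions is a limit solution, by a diagonal argument.

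If $f_n\to f$ in $\cB$, then $F(f_n)\to F(f)$ in $L^1_{\rm loc}$, and hence weakly in $L^{4/3}_x$. We may therefore pass to the limit in \eqref{duhamel}, tested against a Schwartz function, by dominated convergence.
\end{proof}

\begin{lemma}[Local conservation of mass]\label{L:localmass}
Let $u_n$ be solutions with values in $\cB$, or time translates of limit solutions. If $u_n(s_n)\wto0$ and $|t_n-s_n|$ is bounded, then $u_n(t_n)\wto0$.
\end{lemma}

\begin{proof}
Put $\varphi_R:=\varphi(\cdot/R)$. For a solution, the identity $\partial_t|u|^2=-2\nabla\cdot\Im(\bar u\nabla u)$ gives $\bigl|\partial_t\|\varphi_Ru\|_2^2\bigr|\lesssim R^{-1}\|\varphi_Ru\|_2$. Therefore
$$
\|\varphi_Ru(t)\|_2\le\|\varphi_Ru(s)\|_2+CR^{-1}|t-s|,
$$
and this inequality passes to limit solutions. Apply it to $u_n$, and let first $n\to\infty$ and then $R\to\infty$. It follows that $u_n(t_n)\to0$ in $L^2_{\rm loc}$.
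\end{proof}

The remaining two lemmas drive the proof. The first comes from splitting the nonlinearity according to its amplitude.

\begin{lemma}[Dispersion of the nonlinearity]\label{L:disp}
For $f\in\cB$, $\tau>0$, and $\lambda\ge0$,
\begin{equation}\label{disp}
\|e^{i\tau\Delta}F(f)\|_\infty\lesssim\frac1{\tau^2}\int_{\R^4}|f|^2(|f|-\lambda)_+\,dx+\frac\lambda\tau\bigl\|\min(|f|,\lambda)\bigr\|_4.
\end{equation}
In particular,
\begin{equation}\label{disp'}
\|e^{i\tau\Delta}F(f)\|_\infty\lesssim\tau^{-3/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $m:=\min(|f|,\lambda)$ and $G:=m^2f$. Then
$$
|F(f)-G|\le2|f|^2(|f|-\lambda)_+\qquad\text{and}\qquad|\nabla G|\le3m^2|\nabla f|.
$$
By \eqref{linear}, the contribution of $F(f)-G$ is bounded by the first term in \eqref{disp}. For $g:=e^{i\tau\Delta}G$ we have
$$
\|g\|_4\lesssim\|\nabla G\|_2\lesssim\lambda^2\qquad\text{and}\qquad\|\nabla g\|_\infty\lesssim\tau^{-2}\|\nabla G\|_1\lesssim\tau^{-2}\|m\|_4^2.
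$$
For any $x$, we have $|g|\ge\frac12|g(x)|$ on the ball of radius $|g(x)|/(2\|\nabla g\|_\infty)$ about $x$. Hence $\|g\|_\infty^2\lesssim\|g\|_4\|\nabla g\|_\infty$, which gives the second term in \eqref{disp}.

For \eqref{disp'}, take $\lambda=\tau^{-1/2}$ and use $(|f|-\lambda)_+\le|f|^2/\lambda$.
\end{proof}

\begin{lemma}[Mass of the Duhamel term]\label{L:mass}
If $u$ is a limit solution and $s<t\le0$, then
$$
\|u(t)-e^{i(t-s)\Delta}u(s)\|_2\lesssim\int_0^{t-s}\|e^{i\tau\Delta}u(s)\|_\infty\,d\tau.
$$
\end{lemma}

\begin{proof}
On $[s,t]$, write $u=v+w$ with $w(r):=e^{i(r-s)\Delta}u(s)$. By \eqref{duhamel}, $v$ is bounded in $\dot H^1_x\cap\dot H^{-1}_x\subset H^1_x$, and it solves $iv_t+\Delta v=F(u)$ with $v(s)=0$. Differentiate $\|P_{\le N}v\|_2^2$, integrate in time, and let $N\to\infty$. Since $F(u)\in L^\infty_tL^{4/3}_x$ and $v\in L^\infty_tL^4_x$, we obtain
$$
\|v(t')\|_2^2=2\Im\int_s^{t'}\!\!\int_{\R^4}|u|^2(v+w)\bar v\,dx\,dr=2\Im\int_s^{t'}\!\!\int_{\R^4}|u|^2w\bar v\,dx\,dr
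$$
for all $t'\in[s,t]$. The right-hand side is at most $2\int_s^t\|u\|_4^2\|w\|_\infty\|v\|_2\,dr$. Now take the supremum over $t'$ and divide by $\sup_{[s,t]}\|v\|_2$.
\end{proof}

\section{Reduction to radiation-free solutions}\label{S:reduction}

This section contains the proof of Theorem~\ref{T:reduction}. We begin with a form of an observation of Bourgain \cite{Bourgain}.

\begin{lemma}[Concentration]\label{L:bubble}
There is an $\eta_0=\eta_0(A)>0$ with the following property. If $u:I\to\cB$ is a solution on a compact interval and $\|u\|_{L^6_{t,x}(I\times\R^4)}=1$, then
$$
|P_Nu(t_0,x_0)|\ge\eta_0N
$$
for some $t_0\in I$, some $x_0\in\R^4$, and some dyadic $N\gtrsim|I|^{-1/2}$.
\end{lemma}

\begin{proof}
Bernstein's inequality gives $\|P_{\le M}u\|_{L^6_{t,x}}\lesssim|I|^{1/6}M^{1/3}$, so this norm is at most $\frac12$ for some dyadic $M\gtrsim|I|^{-1/2}$. By H\"older's inequality and Lemma~\ref{L:local}(4),
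$$
\tfrac14\le\|P_{>M}u\|_{L^6_{t,x}}^2\le\|P_{>M}u\|_{L^3_tL^{12}_x}\|P_{>M}u\|_{L^\infty_tL^4_x}\lesssim\|P_{>M}u\|_{L^\infty_tL^4_x}.
$$
Thus $\|P_{>M}u(t_0)\|_4\gtrsim1$ for some $t_0\in I$. Apply Lemma~\ref{L:sobolev} to $P_{>M}u(t_0)$. The claim follows because $P_NP_{>M}=0$ for $N<M$ and $P_{>M}$ is bounded on $L^\infty_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:reduction}]
Suppose that, for every $A$, the solutions with values in $\cB_A$ had uniformly bounded $L^6_{t,x}$ norms on compact intervals. Parts (1) and (2) of Lemma~\ref{L:local} would then give global existence, uniqueness, \eqref{bound}, and \eqref{scatter}. As all solutions would be global with finite $L^6_{t,x}$ norm, part (3) would give the last assertion of Theorem~\ref{T:main}.

So if that theorem is false, there are an $A$ and solutions $u_n:[a_n,b_n]\to\cB_A$ with $\|u_n\|_{L^6_{t,x}}^6\ge n$.

\smallskip
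\emph{Step 1: A nonzero radiation-free limit.}
Let $z_n(t):=e^{i(t-a_n)\Delta}u_n(a_n)$. There are $n$ non-overlapping intervals on each of which $u_n$ has $L^6_{t,x}$ norm one. By \eqref{linear}, one of them, say $I_n$, satisfies
\begin{equation}\label{quiet}
\|z_n\|_{L^6_{t,x}(I_n\times\R^4)}^6\lesssim1/n.
\end{equation}
Apply Lemma~\ref{L:bubble} on $I_n$, and transform $u_n$ and $z_n$ by the corresponding symmetry \eqref{sym}. Keeping the same notation, we now have
\begin{equation}\label{normal}
0\in I_n,\qquad|I_n|\gtrsim1,\qquad|P_1u_n(0,0)|\ge\eta_0.
\end{equation}
After passing to a subsequence, all $I_n$ contain a fixed interval of positive length and $z_n(0)$ has a weak limit $\psi$. By \eqref{quiet}, $e^{it\Delta}\psi$ vanishes on that interval, so $\psi=0$. Consequently, $z_n(t_n)\wto0$ for every bounded sequence $t_n$.

If $a_n$ were bounded along a subsequence, then $u_n(a_n)=z_n(a_n)\wto0$ along it. Lemma~\ref{L:localmass} would give $u_n(0)\wto0$, contrary to \eqref{normal}. Hence $a_n\to-\infty$. By Lemma~\ref{L:compact}, a subsequence of $u_n$ converges to a limit solution $u$ with $|P_1u(0,0)|\ge\eta_0$.

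For $a_n\le s\le0$ and $\tau>0$, it follows from \eqref{duhamel} and \eqref{disp'} that
$$
\|e^{i\tau\Delta}u_n(s)-z_n(s+\tau)\|_\infty\lesssim\int_{a_n}^s(s+\tau-r)^{-3/2}\,dr\lesssim\tau^{-1/2}.
$$
The function on the left converges weakly to $e^{i\tau\Delta}u(s)$. Therefore $u$ satisfies \eqref{free}.

\smallskip
\emph{Step 2: Removing concentration at low frequencies.}
Fix $0<\eta<\eta_0$ and define
$$
\Omega:=\bigl\{(t,N)\in(-\infty,0]\times2^\Z:\|P_Nu(t)\|_\infty>\eta N\bigr\},\qquad L_n:=\inf_{(t,N)\in\Omega}N^2(n+|t|).
$$
Since $(0,1)\in\Omega$, each $L_n$ is finite. Choose $(t_n,N_n)\in\Omega$ and $x_n\in\R^4$ such that
$$
N_n^2(n+|t_n|)\le L_n+1\qquad\text{and}\qquad|P_{N_n}u(t_n,x_n)|>\eta N_n,
$$
and set
$$
v_n(t,x):=N_n^{-1}u\bigl(t_n+N_n^{-2}t,\ x_n+N_n^{-1}x\bigr)\qquad\text{for }t\le s_n:=N_n^2|t_n|.
$$
Then $|P_1v_n(0,0)|>\eta$.

We claim that the nondecreasing sequence $L_n$ tends to infinity. Otherwise $N_n\to0$ and $s_n$ is bounded. The functions $v_n(s_n)=N_n^{-1}u(0,x_n+\cdot/N_n)$ then tend weakly to zero. To see this, approximate $u(0)$ in $\dot H^1_x$ by a test function, whose $L^2_x$ norm is multiplied by $N_n$ under this rescaling. Lemma~\ref{L:localmass} now gives $v_n(0)\wto0$, a contradiction.

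Restricted to $t\le0$, the $v_n$ are limit solutions that obey \eqref{free} with the same constant as $u$. A subsequence therefore converges to a radiation-free limit solution $v$. It is nonzero, because $|P_1v(0,0)|\ge\eta$.

Suppose that $\|P_Mv(t)\|_\infty>\eta M$ for some $t\le0$ and some dyadic $M$. For large $n$ in the subsequence, $(t_n+N_n^{-2}t,MN_n)$ then belongs to $\Omega$, and so
$$
L_n\le M^2N_n^2\bigl(n+|t_n|+N_n^{-2}|t|\bigr)\le M^2(L_n+1+|t|).
$$
As $L_n\to\infty$, this forces $M\ge1$. In other words,
\begin{equation}\label{nolow}
\|P_Mv(t)\|_\infty\le\eta M\qquad\text{for all }t\le0\text{ and all dyadic }M<1.
\end{equation}

By \eqref{nolow} and Lemma~\ref{L:sobolev}, $\|P_{\le1/4}v(t)\|_4\lesssim\eta^{1/2}$. Hence
$$
\bigl\|\min(|v(t)|,\eta)\bigr\|_4\le\|P_{\le1/4}v(t)\|_4+\eta^{1/2}\|P_{>1/4}v(t)\|_2^{1/2}\lesssim\eta^{1/2}.
$$
If $\eta$ is small in terms of $A$ and $\eps$, then $\eta^{-1}v(\eta^{-2}t,\eta^{-1}x)$ obeys \eqref{small}. This is the required limit solution.
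\end{proof}

\section{Spatial decay estimates}\label{S:decay}

Let $u$ be a radiation-free limit solution. Write \eqref{duhamel} between the times $s-S$ and $s$, apply $e^{i\tau\Delta}$, and let $S\to\infty$. The linear term disappears by \eqref{free}, which leaves
\begin{equation}\label{nowaste}
\|e^{i\tau\Delta}u(s)\|_\infty\le\int_0^\infty\bigl\|e^{i(\tau+r)\Delta}F(u(s-r))\bigr\|_\infty\,dr\qquad\text{for }s\le0,\ \tau>0.
\end{equation}
We now combine this with Lemmas~\ref{L:disp} and~\ref{L:mass}.

\begin{theorem}[Spatial decay]\label{T:decay}
There is an $\eps=\eps(A)>0$ such that every radiation-free limit solution obeying \eqref{small} satisfies $\sup_{t\le0}\|u(t)\|_{5/2}\lesssim1$.
\end{theorem}

\begin{proof}
Assume \eqref{small} with $\eps\le1$. No implicit constant below depends on $\eps$. Define
$$
k(\tau):=\sup_{s\le0}\|e^{i\tau\Delta}F(u(s))\|_\infty,\qquad h(\tau):=\int_\tau^\infty k(r)\,dr,
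$$
and
\begin{equation}\label{H}
H(T):=\int_0^Th(\tau)\,d\tau=\int_0^\infty\min(\tau,T)\,k(\tau)\,d\tau.
\end{equation}
The function $k$ is lower semicontinuous, hence measurable. By \eqref{disp'},
\begin{equation}\label{start}
k(\tau)\lesssim\tau^{-3/2}\qquad\text{and}\qquad H(T)\lesssim T^{1/2}.
\end{equation}
Our aim is to improve the exponent $\frac12$ to $\frac16$.

By \eqref{nowaste}, $\|e^{i\tau\Delta}u(s)\|_\infty\le h(\tau)$ for all $s\le0$. Given $t\le0$ and $T>0$, consider $w:=e^{iT\Delta}u(t-T)$. As $h$ is nonincreasing, $\|w\|_\infty\le h(T)\le H(T)/T$. Lemma~\ref{L:mass} gives $\|u(t)-w\|_2\lesssim H(T)$. Therefore
\begin{equation}\label{level}
\bigl\|(|u(t)|-\lambda)_+\bigr\|_2\lesssim H(T)\qquad\text{whenever }\lambda\ge H(T)/T.
\end{equation}

Next we use \eqref{disp} with $\lambda=H(\tau)/\tau$. By \eqref{start}, there is a $\tau_0=\tau_0(A)\ge1$ such that $\lambda\le1$ for $\tau\ge\tau_0$. For these $\tau$, \eqref{small} bounds the second term in \eqref{disp} by $\eps\tau^{-2}H(\tau)$. For the first term, we separate the regions $|u|>1$ and $|u|\le1$ and use \eqref{small} and \eqref{level}:
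$$
\int_{\R^4}|u|^2(|u|-\lambda)_+\,dx\le\|u\|_4^4+\bigl\|\min(|u|,1)\bigr\|_4^2\,\bigl\|(|u|-\lambda)_+\bigr\|_2\lesssim1+\eps^2H(\tau).
$$
Thus $k(\tau)\lesssim\tau^{-2}[1+\eps H(\tau)]$ for $\tau\ge\tau_0$. For $\tau\le\tau_0$ we use \eqref{start} instead. Together these give a constant $C_1=C_1(A)\ge1$ such that
\begin{equation}\label{recur}
k(\tau)\le C_1\tau^{-2}\bigl[\tau^{1/6}+\eps H(\tau)\bigr]\qquad\text{for all }\tau>0.
\end{equation}

Set $D:=16C_1$ and $\eps:=1/D$. By \eqref{start}, there is a finite $B$ such that
\begin{equation}\label{iterate}
H(T)\le DT^{1/6}+BT^{1/2}\qquad\text{for all }T>0.
\end{equation}
Insert this into \eqref{recur}, and insert the result into \eqref{H}. Since
$$
\int_0^\infty\min(\tau,T)\,\tau^{\alpha-2}\,d\tau=\frac{T^\alpha}{\alpha(1-\alpha)}\le8T^\alpha\qquad\text{for }\alpha\in\{\tfrac16,\tfrac12\},
$$
we find
$$
H(T)\le8C_1(1+\eps D)T^{1/6}+8C_1\eps BT^{1/2}=DT^{1/6}+\tfrac12BT^{1/2}.
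$$
So $B$ may be halved in \eqref{iterate}. Repeating this indefinitely yields $H(T)\le DT^{1/6}$.

Finally, given $\lambda>0$, define $T$ by $\lambda=DT^{-5/6}$. Chebyshev's inequality and \eqref{level} show that
$$
\bigl|\{x:|u(t,x)|>2\lambda\}\bigr|\lesssim\lambda^{-2}T^{1/3}\lesssim\lambda^{-12/5}.
$$
Thus $u(t)$ is bounded in weak $L^{12/5}_x$, as well as in $L^4_x$. Since $\frac{12}5<\frac52<4$, it is bounded in $L^{5/2}_x$.
\end{proof}

\section{The radiation-free scenario}\label{S:rigidity}

It remains to show that the solutions just obtained must vanish. We derive the Morawetz estimate from the equation for the tensor product $u(x)u(y)$; compare \cite{CGT}. A compactly supported weight makes the estimate stable under weak limits.

\begin{proposition}[Truncated interaction Morawetz estimate]\label{P:morawetz}
Let $u$ be a limit solution with $\sup_{t\le0}\|u(t)\|_{5/2}<\infty$, and let
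$$
Z(t):=\iint_{|x-y|\le1}|u(t,x)|^2|u(t,y)|^2\,dx\,dy.
$$
Then $\int_JZ(t)\,dt\lesssim_u|J|^{15/16}$ for every compact interval $J\subset(-\infty,0]$ with $|J|\ge1$.
\end{proposition}

\begin{proof}
First let $u:J\to\cB$ be any strong solution. Write $\rho:=|u|^2$ and $U(t,x,y):=u(t,x)u(t,y)$. For functions of $(x,y)$, the operators $\nabla$ and $\Delta$ act on all eight variables. Then
$$
iU_t+\Delta U=[\rho(x)+\rho(y)]U,
$$
and the momentum identity for this equation, with summation over repeated indices, is
$$
\partial_t\Im(\bar U\partial_jU)=-2\partial_k\Re(\partial_j\bar U\partial_kU)+\tfrac12\partial_j\Delta|U|^2-|U|^2\partial_j[\rho(x)+\rho(y)].
$$
It holds in distributions by mollification: $U\in C^0_tH^1_{\rm loc}$, and $[\rho(x)+\rho(y)]U$ is locally square integrable in spacetime because $u\in L^6_{t,x}$. Note that $|U|^2\nabla_x\rho(x)=\frac12\nabla_x(\rho(x)|U|^2)$, and similarly in $y$.

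For $L\ge R\ge1$, set
$$
a(x,y):=\langle x-y\rangle,\qquad\chi(x,y):=\varphi\Bigl(\frac{x-y}R\Bigr)\varphi\Bigl(\frac{x+y}L\Bigr),
$$
and
$$
M(t):=\iint\chi\,\nabla a\cdot\Im(\bar U\nabla U)\,dx\,dy.
$$
By Young's inequality,
\begin{equation}\label{action}
|M(t)|\lesssim\|1_{\{|x|\le2R\}}\|_{4/3}\,\|u\nabla u\|_{4/3}\,\|\rho\|_2\lesssim R^3.
\end{equation}
The momentum identity gives
\begin{align*}
M'(t)&=\iint2\,\partial_k(\chi\partial_ja)\Re(\partial_j\bar U\partial_kU)-\tfrac12\bigl[\Delta\nabla\cdot(\chi\nabla a)\bigr]|U|^2\,dx\,dy\\
&\quad+\tfrac12\iint\bigl[\rho(x)\nabla_x\cdot(\chi\nabla_xa)+\rho(y)\nabla_y\cdot(\chi\nabla_ya)\bigr]|U|^2\,dx\,dy.
\end{align*}

Consider first the terms in which no derivative falls on $\chi$. The function $a$ is convex, and
$$
\Delta_xa=\Delta_ya=3a^{-1}+a^{-3},\qquad-\tfrac14\Delta^2a=3a^{-3}+6a^{-5}+15a^{-7}.
$$
So all these terms are nonnegative, and their sum is at least
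$$
Z_L(t):=\iint_{|x-y|\le1,\ |x+y|\le L}\rho(x)\rho(y)\,dx\,dy.
$$

Now consider the other terms. On the support $S$ of $\chi$ we have $|x-y|\le2R$ and $|x|,|y|\le2L$. Also, $|\nabla^j\chi|\lesssim R^{-j}$ and $|\nabla^ja|\lesssim a^{1-j}$ for $1\le j\le3$. Using the symmetry in $x$ and $y$, we can therefore bound these terms by a multiple of
$$
\frac1R\iint_S\bigl(|\nabla u(x)|^2+|u(x)|^4\bigr)\rho(y)\,dx\,dy+\frac1R\iint_S\frac{\rho(x)\rho(y)}{\langle x-y\rangle^2}\,dx\,dy.
$$
Let $\mu_L(t):=\|u(t)\|_{L^{5/2}(|x|\le2L)}$. H\"older's inequality in $y$ bounds the first integral by $CR^{4/5}\mu_L^2$. Since $\langle x\rangle^{-2}\in L^{5/2}(\R^4)$, Young's inequality bounds the second by $C\mu_L^4$. Integrating in time and using \eqref{action}, we conclude that
\begin{equation}\label{mor}
\int_JZ_L(t)\,dt\lesssim R^3+R^{-1/5}\int_J\bigl[1+\mu_L(t)^4\bigr]\,dt.
\end{equation}

For fixed $L$, both $Z_L$ and $\mu_L$ are bounded continuous functions of $u(t)\in\cB$. Hence \eqref{mor} also holds for limit solutions. Apply it to the one in the statement, choose $R=|J|^{5/16}$, and let $L\to\infty$.
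\end{proof}

\begin{theorem}[No radiation-free solutions with decay]\label{T:rigidity}
If $u$ is a radiation-free limit solution and $\sup_{t\le0}\|u(t)\|_{5/2}<\infty$, then $u\equiv0$.
\end{theorem}

\begin{proof}
We first turn Proposition~\ref{P:morawetz} into a bound on the nonlinearity, by a localization argument of Lions \cite{Lions}. Fix a time, tile $\R^4$ by cubes $Q$ of diameter one, and let $m_Q:=\|u\|_{L^2(Q)}$. Then $m_Q\le Z^{1/4}$ and $m_Q\lesssim\|u\|_{L^{5/2}(Q)}\lesssim1$. By the H\"older and Sobolev inequalities on $Q$,
\begin{align*}
\int_Q|u|^3\,dx\le m_Q\|u\|_{L^4(Q)}^2&\lesssim m_Q\int_Q|\nabla u|^2\,dx+m_Q^3\\
&\lesssim m_Q^{1/2}\int_Q|\nabla u|^2+|u|^{5/2}\,dx.
\end{align*}
Summing over $Q$ gives $\|F(u(t))\|_1\lesssim_uZ(t)^{1/8}$. Put $\delta:=\frac1{128}$. By Proposition~\ref{P:morawetz} and H\"older's inequality,
\begin{equation}\label{average}
\int_J\|F(u(t))\|_1\,dt\lesssim_u|J|^{1-\delta}\qquad\text{whenever }|J|\ge1.
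\end{equation}

Now let $g(s,\tau):=\|e^{i\tau\Delta}u(s)\|_\infty$. From \eqref{nowaste} and \eqref{linear},
$$
g(s,\tau)\lesssim\int_0^\infty(\tau+r)^{-2}\|F(u(s-r))\|_1\,dr.
$$
We apply \eqref{average} to this in two ways. Cutting the integral into intervals of length $\tau$ shows that $g(s,\tau)\lesssim_u\tau^{-1-\delta}$ for $\tau\ge1$. Averaging in $s$ instead shows that
$$
\frac1T\int_{-2T}^{-T}g(s,\tau)\,ds\lesssim_uT^{-\delta}\tau^{-1}\qquad\text{for }T\ge1\text{ and }\tau>0.
$$
We also have $g(s,\tau)\lesssim_u\tau^{-1/2}$, by \eqref{free}. Hence
$$
\frac1T\int_{-2T}^{-T}\int_0^\infty g(s,\tau)\,d\tau\,ds\lesssim_u\int_0^\infty\min\bigl(\tau^{-1/2},\,\tau^{-1-\delta},\,T^{-\delta}\tau^{-1}\bigr)\,d\tau.
$$
The right-hand side tends to zero as $T\to\infty$, by dominated convergence. So there are times $s_n\to-\infty$ with $\int_0^\infty g(s_n,\tau)\,d\tau\to0$.

Fix $t\le0$. By Lemma~\ref{L:mass}, $u(t)-e^{i(t-s_n)\Delta}u(s_n)\to0$ in $L^2_x$. By \eqref{free}, $e^{i(t-s_n)\Delta}u(s_n)\to0$ in $L^\infty_x$. Therefore $u(t)=0$.
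\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Suppose the theorem is false. Take $A$ from Theorem~\ref{T:reduction}, and then take $\eps=\eps(A)$ from Theorem~\ref{T:decay}. These two theorems produce a nonzero radiation-free limit solution that is bounded in $L^{5/2}_x$. This contradicts Theorem~\ref{T:rigidity}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bourgain} J. Bourgain, \emph{Global wellposedness of defocusing critical nonlinear Schr\"odinger equation in the radial case.} J. Amer. Math. Soc. \textbf{12} (1999), 145--171.

\bibitem{CW} T. Cazenave and F. B. Weissler, \emph{The Cauchy problem for the critical nonlinear Schr\"odinger equation in $H^s$.} Nonlinear Anal. \textbf{14} (1990), 807--836.

\bibitem{CGT} J. Colliander, M. Grillakis, and N. Tzirakis, \emph{Tensor products and correlation estimates with applications to nonlinear Schr\"odinger equations.} Comm. Pure Appl. Math. \textbf{62} (2009), 920--968.

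\bibitem{CKSTT:interaction} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, \emph{Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$.} Comm. Pure Appl. Math. \textbf{57} (2004), 987--1014.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, \emph{Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$.} Ann. of Math. \textbf{167} (2008), 767--865.

\bibitem{Dodson:mass} B. Dodson, \emph{Global well-posedness and scattering for the defocusing, $L^2$-critical nonlinear Schr\"odinger equation when $d\ge3$.} J. Amer. Math. Soc. \textbf{25} (2012), 429--463.

\bibitem{Dodson:4d} B. Dodson, \emph{Global well-posedness and scattering for the focusing, cubic Schr\"odinger equation in dimension $d=4$.} Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{52} (2019), 139--180. See also arXiv:1409.1950.

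\bibitem{GMO} P. G\'erard, Y. Meyer, and F. Oru, \emph{In\'egalit\'es de Sobolev pr\'ecis\'ees.} S\'eminaire sur les \'Equations aux D\'eriv\'ees Partielles 1996--1997, Exp. No. IV, \'Ecole Polytechnique, Palaiseau, 1997.

\bibitem{KM} C. E. Kenig and F. Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case.} Invent. Math. \textbf{166} (2006), 645--675.

\bibitem{KV} R. Killip and M. Visan, \emph{The focusing energy-critical nonlinear Schr\"odinger equation in dimensions five and higher.} Amer. J. Math. \textbf{132} (2010), 361--424.

\bibitem{KV:3d} R. Killip and M. Visan, \emph{Global well-posedness and scattering for the defocusing quintic NLS in three dimensions.} Anal. PDE \textbf{5} (2012), 855--885.

\bibitem{Clay} R. Killip and M. Visan, \emph{Nonlinear Schr\"odinger equations at critical regularity.} In: Evolution Equations, Clay Math. Proc. \textbf{17}, Amer. Math. Soc., 2013, 325--437.

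\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 2.} Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 223--283.

\bibitem{RV} E. Ryckman and M. Visan, \emph{Global well-posedness and scattering for the defocusing energy-critical nonlinear Schr\"odinger equation in $\R^{1+4}$.} Amer. J. Math. \textbf{129} (2007), 1--60.

\bibitem{SS} G. Seregin and V. \v{S}ver\'ak, \emph{On global weak solutions to the Cauchy problem for the Navier--Stokes equations with large $L_3$-initial data.} Nonlinear Anal. \textbf{154} (2017), 269--296.

\bibitem{SZ} Q. Su and Z. Zhao, \emph{Scattering below the ground state for the three-dimensional focusing energy-critical NLS.} Preprint, arXiv:2609.30228.

\bibitem{Tao} T. Tao, \emph{Global well-posedness and scattering for the higher-dimensional energy-critical nonlinear Schr\"odinger equation for radial data.} New York J. Math. \textbf{11} (2005), 57--80.

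\bibitem{Visan:high} M. Visan, \emph{The defocusing energy-critical nonlinear Schr\"odinger equation in higher dimensions.} Duke Math. J. \textbf{138} (2007), 281--374.

\bibitem{Visan} M. Visan, \emph{Global well-posedness and scattering for the defocusing cubic nonlinear Schr\"odinger equation in four dimensions.} Int. Math. Res. Not. IMRN \textbf{2012}, no.~5, 1037--1067. See also arXiv:1011.1526.

\end{thebibliography}

\end{document}
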